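\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\reg}{\Sigma^{**}}
\newcommand{\str}{\mathbf}
\newcommand{\len}[1]{\lvert #1\rvert}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}
\newcommand{\Time}{\mathrm{time}}
\newcommand{\PT}{\mathrm P}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\bigo}{\mathcal O}
\newcommand{\demph}[1]{\textbf{#1}}

\title{Strong polynomial time on length-monotone oracles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kawamura and Steinberg proved that a functional on length-monotone string
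  functions is polynomial-time computable exactly if it is strongly
  polynomial-time computable. This paper gives a direct proof of their theorem.
  The simulating machine evaluates the given time bound as it is written and
  asks one more query, whose answer bounds all later ones. No structure theory
  of second-order polynomials is needed, and the same machine supplies the total
  extension. The paper also gives a short proof of their result that, on general
  domains, total polynomial-time extensions need not exist.
\end{abstract}

\tableofcontents

\section{Introduction}

The feasible functionals of Mehlhorn \cite{Meh76} are, by a theorem of Kapron
and Cook \cite{KC96}, those computed by oracle machines in time bounded by a
second-order polynomial. Such a bound refers to the size of the oracle, which a
machine usually cannot determine quickly. Two ways around this difficulty have
been proposed. Kawamura and Cook \cite{KC12} restrict the oracles: they admit
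only length-monotone ones, whose size at a given argument is revealed by a single
query. Kawamura and Steinberg \cite{KS17} restrict the machines: the time used so
far has to be polynomial in the length of the longest string received so far, and
this length may grow only a bounded number of times. They call the resulting
notion strong polynomial-time computability. Kapron and Steinberg \cite{KS20}
studied it further for total functionals.

The main theorem of \cite{KS17} says that on length-monotone oracles the
restriction on the machines costs nothing. Its proof represents second-order
polynomials by trees of multivariate polynomials, extracts majorants from these
trees, and shows that an iteration of the majorant dominates the running time.
It also passes to total extensions, for which that paper provides a retraction,
a composition theorem and a clocking lemma.

\subsection*{The content of this paper}

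This paper proves the theorem without any of these tools.
Section~\ref{sec:definitions} contains the definitions and the easy inclusion.
Section~\ref{sec:main} proves the other inclusion by means of a single machine:
given a time bound $P$, it evaluates the term $l(P)$ and then runs the original
machine. The point is that the evaluation has a polynomial step-count just as it
stands, because every intermediate value is an ordinary polynomial in lengths the
machine has already seen. Section~\ref{sec:general} is independent of
Section~\ref{sec:main}. It shows that the theorem fails on general domains, and
thereby reproves the separation result \cite[Theorem~2.19]{KS17}.

Several ideas are taken from earlier work. Asking queries $\zero^m$ ahead of a
clocked simulation is the plan of \cite{KS17}, and Lemma~\ref{lem:easy} is their
argument, carried out directly on the domain. That second-order polynomials can
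be evaluated on length-monotone oracles goes back to \cite{KC12}; see also
\cite{SS17}. Replacing the size function by a constant is the device behind
Cook's result that polynomial-time machines run in oracle polynomial time
\cite{Coo92}, as presented in \cite[Section~1.2]{KS20}. The lower bound in
Section~\ref{sec:general} is the usual argument by an unqueried string
\cite{BGS75}. None of the proofs below invokes a result from these sources.

\subsection*{Conventions}

Let $\Sigma:=\{\zero,\one\}$, let $\varepsilon$ be the empty string, and let $\B$
be the set of all functions $\Sigma^*\to\Sigma^*$. Polynomials have coefficients
in $\NN=\{0,1,\dots\}$, so they are non-decreasing.

An oracle machine $M^?$ is a deterministic multi-tape Turing machine with a query
tape and a separate answer tape, both initially blank.\footnote{The conventions
of \cite{KS17} let the answer overwrite the query, while its definition of length
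revisions refers to an answer tape. We follow the latter, which is also the model
of \cite{KS20}.} With oracle $\varphi\in\B$, a query step puts $\varphi(\str b)$
on the answer tape, where $\str b$ is the content of the query tape. This counts
as one step. Any other step writes at most one symbol to the query tape. Hence
\begin{equation}\tag{q}\label{eq:query}
  \text{a query asked in step $k$ has length at most $k-1$.}
\end{equation}
The output on input $\str a$ is $M^\varphi(\str a)$, and the number of steps is
$\Time_{M^\varphi}(\str a)\in\NN\cup\{\infty\}$. For $A\subseteq\B$, the machine
computes a functional $F\colon A\to\B$ if $M^\varphi(\str a)=F(\varphi)(\str a)$
for all $\varphi\in A$ and all strings $\str a$.

\section{Running times and step-counts}\label{sec:definitions}

\subsection{Second-order polynomial time}

The \demph{size} of $\varphi\in\B$ is the non-decreasing function
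\[ \len\varphi(m):=\max\{\len{\varphi(\str b)}\mid\len{\str b}\leq m\}. \]
A \demph{second-order polynomial} is a function $P(l,n)$ of $l\colon\NN\to\NN$
and $n\in\NN$ given by a term that is built from $0$, $1$ and $n$ by addition,
multiplication and application of $l$.

\begin{definition}
  For $A\subseteq\B$, the class $\PT(A)$ consists of the functionals
  $F\colon A\to\B$ computed by a machine $M^?$ for which there is a second-order
  polynomial $P$ with
  \[ \forall\varphi\in A,\ \forall\str a\in\Sigma^*\colon\quad
     \Time_{M^\varphi}(\str a)\leq P(\len\varphi,\len{\str a}). \]
  The class $\PT|_A$ consists of the restrictions to $A$ of the members of
  $\PT(\B)$.
\end{definition}

\subsection{Strong polynomial time}

Consider the run of a machine with oracle $\varphi$ on input $\str a$. Let
$o_{\varphi,\str a}(k)$ be the greatest length among $\str a$ and the answers
received in the first $k$ steps. Step $k$ is a \demph{length revision} if
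$o_{\varphi,\str a}(k)>o_{\varphi,\str a}(k-1)$.

\begin{definition}[\cite{KS17}]
  For $A\subseteq\B$, the class $\SP(A)$ consists of the functionals
  $F\colon A\to\B$ computed by a machine $M^?$ for which there are a number $N$
  and a polynomial $p$ with the following property. For all $\varphi\in A$ and
  all $\str a$, the run contains at most $N$ length revisions, and
  \begin{equation}\tag{sc}\label{eq:sc}
    k\leq p(o_{\varphi,\str a}(k))
    \quad\text{for all $k\in\NN$ with $k\leq\Time_{M^\varphi}(\str a)$.}
  \end{equation}
  Such a $p$ is called a \demph{step-count} on $A$. The class $\SP|_A$ consists
  of the restrictions to $A$ of the members of $\SP(\B)$.
\end{definition}

Clearly $\PT|_A\subseteq\PT(A)$ and $\SP|_A\subseteq\SP(A)$. One further
inclusion holds on every domain.

\begin{lemma}[$\SP(A)\subseteq\PT(A)$]\label{lem:easy}
  A machine that has a polynomial step-count and a bounded number of length
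  revisions on $A\subseteq\B$ runs in second-order polynomial time on $A$.
\end{lemma}

\begin{proof}
  Let $p$ and $N$ be as in the definition. Define second-order polynomials
  $R_0:=n$ and $R_{i+1}:=R_i+l(p(R_i))$. Fix $\varphi\in A$ and $\str a$, and put
  $r_i:=R_i(\len\varphi,\len{\str a})$. We claim that
  $o_{\varphi,\str a}\leq r_i$ as long as at most $i$ revisions have happened.
  For $i=0$ this is clear. If revision number $i+1$ happens in step $k$, then
  $k-1\leq p(r_i)$ by \eqref{eq:sc} and the induction hypothesis. By
  \eqref{eq:query} the new answer has length at most
  $\len\varphi(p(r_i))\leq r_{i+1}$, which proves the claim. Thus
  $o_{\varphi,\str a}\leq r_N$ throughout, and by \eqref{eq:sc} the run ends
  within $p(r_N)$ steps. So $p(R_N)$ is a time bound.
\end{proof}

\section{Comparison on length-monotone oracles}\label{sec:main}

A function $\varphi\in\B$ is \demph{length-monotone} if
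$\len{\varphi(\str a)}\leq\len{\varphi(\str b)}$ whenever
$\len{\str a}\leq\len{\str b}$. The set of these functions is denoted by $\reg$.
The only property of them that we need is
\begin{equation}\tag{lm}\label{eq:lm}
  \len\varphi(m)=\len{\varphi(\zero^m)}\quad\text{for all }m\in\NN.
\end{equation}

The following is \cite[Theorem~3.10]{KS17}, including the statements about total
extensions.

\begin{theorem}[$A\subseteq\reg\Rightarrow\SP(A)=\PT(A)$]\label{thm:main}
  For every $A\subseteq\reg$,
  \[ \PT(A)=\SP(A)=\SP|_A=\PT|_A. \]
\end{theorem}

\begin{proof}[That $\PT(A)\subseteq\SP|_A$]
  Let $M^?$ compute $F\colon A\to\B$ in time $P$ on $A$. Fix a term for $P$, and
  let $d$ be the number of occurrences of $l$ in it. With an arbitrary oracle
  $\varphi\in\B$ and on input $\str a$, the machine $\tilde M^?$ does the
  following.
  \begin{enumerate}
    \item Evaluate the term $l(P)$ from the inside out, in unary. Use
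      $\len{\str a}$ for $n$, and obtain each value $l(m)$ as
      $\len{\varphi(\zero^m)}$ by asking the oracle. Let $T$ be the value found
      for $P$, and $W=\len{\varphi(\zero^T)}$ the value found for $l(P)$.
    \item Simulate $M^\varphi$ on input $\str a$ on work tapes, for at most $T$
      steps. Read at most $W+1$ symbols of each answer, and abort if it is longer
      than $W$. If the simulated machine halts, return its output. If time runs
      out or the simulation is aborted, return $\varepsilon$.
  \end{enumerate}
  This machine halts for every oracle and input. There are three things to check.

  \emph{It computes $F$ on $A$.}
  For $\varphi\in A$, \eqref{eq:lm} gives $T=P(\len\varphi,\len{\str a})$ and
  $W=\len\varphi(T)$. So $M^\varphi$ halts within $T$ steps. By \eqref{eq:query}
  its queries are shorter than $T$, so their answers have length at most $W$.
  The simulation is therefore completed.

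  \emph{It makes at most $d+2$ length revisions with any oracle.}
  The first phase asks $d+1$ queries, and the last answer has length $W$. A
  revision in the second phase thus requires an answer longer than $W$, and after
  such an answer no further query is asked.

  \emph{It has a polynomial step-count on all of $\B$.}
  For a subterm $Q$ of $l(P)$, let $\hat Q\in\NN[X]$ arise from $Q$ by writing
  $X$ for each outermost application $l(\dots)$ and each remaining $n$. Put
  $q:=1+\sum_Q\hat Q$, and note that $q(r)>r$, since $l(P)$ contributes $X$.

  Consider the first $k$ steps of any run, and let $r:=o_{\varphi,\str a}(k)$.
  Every number handled so far is $\len{\str a}$ or the value of a subterm $Q$
  whose queries have all been answered. Since $\len{\str a}$ and the lengths of
  these answers are at most $r$, that value is at most $\hat Q(r)\leq q(r)$.
  So the first phase has so far consisted of a bounded number of unary additions,
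  multiplications and copying operations on numbers up to $q(r)$, the last one
  possibly unfinished. These take $\bigo(q(r)^2)$ steps. If the second phase has
  begun, then $T,W\leq q(r)$. It simulates at most $T$ steps, and each of them,
  like the final output, costs $\bigo(T+W+1)$. Altogether $k\leq C\,q(r)^2$,
  where $C$ depends only on $M^?$ and the term $P$. Hence $Cq^2$ is a step-count.

  Thus $\tilde M^?$ computes an extension of $F$ that lies in $\SP(\B)$.
\end{proof}

\begin{proof}[That the four classes coincide]
  Lemma~\ref{lem:easy}, applied to $A$ and to $\B$ respectively, gives
  \[ \SP|_A\subseteq\SP(A)\subseteq\PT(A)
     \quad\text{and}\quad
     \SP|_A\subseteq\PT|_A\subseteq\PT(A). \]
  The inclusion just proven closes both chains.
\end{proof}

\begin{example}
  Let $P=n\cdot l(l(n)+1)$. The first phase asks $\zero^{\len{\str a}}$ and
  receives an answer of some length $x$. It asks $\zero^{x+1}$ and receives an
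  answer of some length $y$. It then sets $T:=\len{\str a}\cdot y$ and asks
  $\zero^T$. Although $T$ can be huge compared to $\len{\str a}$, the machine
  starts to write it down only after it has received an answer of length $y$.
  From then on $T$ is at most the square of the greatest length seen.
\end{example}

\section{Failure on general domains}\label{sec:general}

Some assumption on the domain is necessary in Theorem~\ref{thm:main}. The
separation of $\PT(A)$ from $\PT|_A$ is obtained in \cite{KS17} from the size
function, on oracles that are forced to be large at a doubly exponential sequence
of arguments. It is enough to hide one long answer.

\begin{theorem}[in general $\PT|_A\subsetneq\PT(A)$ and $\SP(A)\subsetneq\PT(A)$]
  There are $A\subseteq\B$ and $F\in\PT(A)$ such that $F$ lies neither in
  $\PT|_A$ nor in $\SP(A)$.
\end{theorem}

\begin{proof}
  For $m\geq1$ let $\psi_m$ map $\varepsilon$ to $\zero^m$ and all other strings
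  to $\varepsilon$. For a string $\str u$ of length $m$, let $\varphi_{\str u}$
  agree with $\psi_m$ except that $\varphi_{\str u}(\str u):=\zero^{2^m}$. Put
  \[ A:=\{\varphi_{\str u}\mid\str u\neq\varepsilon\}
     \quad\text{and}\quad F(\varphi_{\str u})(\str a):=\str u. \]
  A machine can read $m$ off $\varphi_{\str u}(\varepsilon)$ and then try all
  strings of length $m$ until an answer is non-empty. This takes $\bigo(4^m)$
  steps. Since $\len{\varphi_{\str u}}(\len{\varphi_{\str u}}(0))=2^m$, a
  multiple of $l(l(0))^2$ is a time bound, and $F\in\PT(A)$.

  Now suppose that $M^?$ computes $F$, and that either (i) it runs in
  second-order polynomial time $P$ on $\B$, or (ii) it has a polynomial
  step-count $p$ on $A$. The size of $\psi_m$ is the constant function $m$, so in
  case (i) we obtain an ordinary polynomial by setting
  $p(m):=P(\len{\psi_m},0)$. Choose $m\geq1$ with $p(m)+3\leq2^m$. Then there are
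  two strings $\str u\neq\str v$ of length $m$ that $M^{\psi_m}$ on input
  $\varepsilon$ does not ask within its first $p(m)+1$ steps. During these steps
  the runs with oracles $\psi_m$, $\varphi_{\str u}$ and $\varphi_{\str v}$ are
  identical, and no answer is longer than $m$. They end within $p(m)$ steps, by
  the time bound for $\psi_m$ in case (i) and by \eqref{eq:sc} for
  $\varphi_{\str u}$ in case (ii). So
  $\str u=M^{\varphi_{\str u}}(\varepsilon)=M^{\varphi_{\str v}}(\varepsilon)=\str v$,
  a contradiction.
\end{proof}

\section{Conclusion}

On length-monotone oracles, a second-order time bound can serve as the program
for its own clock. It does not have to be normalized or majorized first, and it
does not matter which term for it is chosen. The price is a coarser constant: the
number of length revisions is bounded in terms of the number of occurrences of
$l$, whereas majorants give a bound in terms of their nesting depth. This makes
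no difference to the complexity classes.

Length-monotonicity was used once, through \eqref{eq:lm}, to show that the
simulation is completed. Theorem~\ref{thm:main} therefore holds, with the same
proof, for every set of oracles that satisfy \eqref{eq:lm}.

\end{document}
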